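# A short proof of the Pidstrigach–Tyurin cobordism theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the blown-up moduli space of non-abelian monopoles is a smooth cobordism between the links of the instanton and Seiberg–Witten loci. Once the metric makes the instantons regular, a generic $U(1)$ connection is the only perturbation needed.

## §0. Introduction.

Kronheimer and Mrowka [K-M1] expressed the Donaldson invariants of a 4-manifold of simple type through finitely many basic classes, and Witten [W] predicted that these are the Seiberg–Witten classes. Pidstrigach and Tyurin proposed to compare the two theories inside one moduli space of non-abelian monopoles. Their main theorem [P-T, Theorem 3.2] says that, for generic parameters, a blow-up of this space is a smooth manifold with boundary. The boundary consists of the instantons equipped with a line of harmonic spinors, together with the links of the Seiberg–Witten moduli spaces. Their localisation formula is read off from this cobordism.

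The proof in [P-T] relies on the claim that a harmonic spinor of rank one forces the connection to be reducible. Teleman [T] found counterexamples on Kähler surfaces. Feehan and Leness [F-L1] obtained smoothness of the interior by holonomy perturbations. The closest work to ours is that of Feehan [F] and Teleman [T]; the latter also treats the two kinds of boundary points. Both first prove transversality at spinors of rank two, by perturbing the quadratic term and adding a complex 1-form to the Dirac operator. They then vary the metric and the Clifford map to show that the rank one solutions have infinite codimension.

We keep their distinction between the two ranks, but vary only a real 1-form $\eta$, that is, the connection on the determinant line. The proof rests on two observations.

1. The interior and both kinds of boundary points solve one and the same system (2.3), if triangular connections are allowed.
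2. For generic $\eta$, a pointwise identity satisfied by a solution survives an explicit algebraic variation of the spinors (Lemma 3.1 and (3.1)).

Transversality then reduces to three computations in a single fibre. We never differentiate the Dirac operator with respect to the metric, and the only unique continuation needed is the linear one. The conclusion is also stronger than in [P-T], since the quadratic term need not be generic.

Lemma 3.1 adapts Henry's method [H], which combines Sard's theorem for semi-Fredholm maps with rapidly oscillating test functions. The idea that a pointwise relation between kernel and cokernel should be non-generic also appears in Wendl's work [We]. We write the blow-up of [P-T] in polar coordinates, as in [K-M2].

The main theorem is Theorem 3.2, and its proof occupies §§1–3. In §§4–5 we add the standard arguments leading from it to the localisation formula.

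## §1. Configuration spaces.

Let $X$ be a closed, oriented, simply connected 4-manifold with a metric $g$ and a $Spin^c$ structure $W^\pm$. Let $E$ be a Hermitian bundle of rank two, and put
$$f=c_1(W^+)+c_1(E),\qquad p_1=c_1(E)^2-4c_2(E).$$
Parameters are smooth, and *generic* means outside a meagre set in the $C^\infty$ topology.

**Spinors.** Clifford multiplication is written by juxtaposition. A real covector $a$ is skew-adjoint, with $a^2=-|a|^2$, and the complex covectors fill $\operatorname{Hom}(W^+,W^-)$. On $W^+\otimes E$ there is a nondegenerate symmetric form
$$\det(s\otimes e,s'\otimes e')=(s\wedge s')\otimes(e\wedge e').$$
We have $\det(\phi,\phi)=0$ exactly when $\phi=s\otimes e$. For $e\neq0$ the plane $W^+\otimes e$ is its own orthogonal for this form. If $\det(\phi,\phi)\ne0$, then $\phi$ has rank two and
$$\operatorname{End}(W^+)\phi=W^+\otimes E,\qquad \operatorname{Hom}(W^+,W^-)\phi=W^-\otimes E.\tag{1.1}$$

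**Pairs.** Fix unitary connections on $\det W^+$ and $\det E$. A *pair* $(A,\phi)$ consists of a unitary connection on $E$ with the given determinant and a section of $W^+\otimes E$, both of class $L^2_4$. The gauge group $\mathcal G$ consists of the $L^2_5$ unitary automorphisms with constant determinant. Since $X$ is simply connected, this gives the same quotient as prescribing $\operatorname{tr}F_A$ and using all unitary automorphisms, as [P-T] does.

We leave out the pairs $(A,0)$ with $A$ reducible, which are also absent from the boundary described in [P-T]. Such a pair solves the equations only if $A$ is a reducible instanton. For generic $g$ there are none when $b_2^+>0$ and $su(E)$ is nontrivial [D-K, Corollary 4.3.15].

**Stabilisers.** An automorphism preserving $A$ has parallel eigenbundles. So the remaining pairs have trivial stabiliser, except in two cases.

* *First type:* $\phi=0$ and $A$ is irreducible. The stabiliser is the central circle.
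* *Second type:* $E=L\oplus L'$ is a parallel orthogonal splitting and $0\ne\phi\in\Gamma(W^+\otimes L)$. The stabiliser is the circle rotating $L'$.

**The blow-up.** At such a pair $z$, the circle splits the tangent space into parts $C_0\oplus C_1$ of weights $0$ and $1$. The slice, which is the $L^2$ complement of the orbit, splits likewise as $S_0\oplus S_1$. We blow up the orbit space by using the polar coordinates
$$z'+r\nu,\qquad z'\in z+S_0,\quad \nu\in S_1,\quad \|\nu\|=1,\quad r\ge0,\tag{1.2}$$
modulo the circle, which now acts freely. Changes of slice are equivariant, so they lift smoothly to these coordinates. The result is a Hilbert manifold with boundary $\{r=0\}$.

## §2. The equation.

The parameters are $(t,g,\eta)\in\mathcal T\times\mathcal Metr\times\Omega^1$.

The real 1-form $\eta$ changes the connection on $\det W^+$ by $2i\eta$. It therefore moves the curvature $\omega$ of $\det W^+\otimes\det E$ through its cohomology class, and the Dirac operator becomes
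$$D=D_A+i\eta.$$

The parameter $t$ is an endomorphism, of norm at most $\frac14$, of the bundle $\operatorname{Herm}(W^+)\cong\Lambda^0\oplus\Lambda^+$. Define $\tau:\operatorname{Herm}(W^+)\to\Lambda^+$ by requiring $i\tau(h)$ to act on $W^+$ as the trace-free part of $(1-t)h$, and extend it complex linearly. Until §4 we use only that $\tau$ is onto.

Below, $\tau$ acts on the factor $\operatorname{End}W^+$, the subscript $0$ removes the trace in $\operatorname{End}E$, and $F_A$ is the trace-free curvature. The monopole equation is
$$\Phi(A,\phi):=\big(D\phi,\ F_A^+-i\tau(\phi\phi^*)_0\big)=0.\tag{2.1}$$

In a chart (1.2), write $\Phi=(\Phi_0,\Phi_1)$ according to weights. By equivariance $\Phi_1(z')=0$, so
$$\widehat\Phi(z',\nu,r)=\big(\Phi_0(z'+r\nu),\ r^{-1}\Phi_1(z'+r\nu)\big)$$
is a polynomial map. At $r=0$ its vanishing means
$$\Phi(z')=0,\qquad d\Phi_{z'}(\nu)=0.\tag{2.2}$$

**Definition 2.1.** The moduli space $\widehat{\mathcal M}$ is the subset of the blown-up orbit space given by $\Phi=0$ in the interior and by $\widehat\Phi=0$ in the charts (1.2).

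By elliptic regularity, all its points have smooth representatives.

**Singularities of the first type.** Here $z'=(A,0)$ and $\nu=(0,\phi)$, and (2.2) reads $F_A^+=0$, $D\phi=0$. The solutions with $\|\phi\|=1$, modulo $\mathcal G$, form the space $\mathcal{MP}$ of [P-T].

**Singularities of the second type.** Here $z'=(A_0,s)$, with $A_0$ diagonal and $s\ne0$ a spinor for the $Spin^c$ structure $W^\pm\otimes L$. This structure has class $\beta=c_1(W^+)+2c_1(L)$. If $F_\beta$ is the curvature of its determinant, then $\Phi(z')=0$ is the perturbed Seiberg–Witten equation
$$Ds=0,\qquad F_\beta^+=\omega^++i\tau(ss^*).$$
Denote its moduli space by $\mathcal M_{SW}(\beta)$. Since $f-\beta=c_1(L')-c_1(L)$, a splitting with class $\beta$ exists exactly when $(f-\beta)^2=p_1$, and it is then unique up to gauge. The solutions of (2.2) form the *link* of $\mathcal M_{SW}(\beta)$. Its fibre over $z$ is $\mathbb P(\ker d\Phi_z|_{S_1})$.

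Write $\nu=(\theta-\theta^*,u)$, with $\theta\in\Omega^1(\operatorname{Hom}(L,L'))$ and $u\in\Gamma(W^+\otimes L')$. The second equation of (2.2) becomes
$$Du+\theta s=0,\qquad d_{A_0}^+\theta=i\tau(us^*).$$
Now put $A=A_0+\theta$ and $\phi=s+u$. The connection $A$ is triangular rather than unitary, and $F_A=F_{A_0}+d_{A_0}\theta$.

**One system for all three cases.** Equation (2.1) and both versions of (2.2) now take the form
$$D\phi=0,\qquad F_A^+=q(\phi):=i\tau\big(\phi\,(P\phi)^*\big)_0,\tag{2.3}$$
where $A$ ranges over an affine space modelled on $\Omega^1(\mathfrak g)$:

| | $P\in\operatorname{End}E$ | $\mathfrak g$ |
|---|---|---|
| interior | $1$ | $su(E)$ |
| first type | $0$ | $su(E)$ |
| second type | orthogonal projection to $L$ | $\mathbb R\operatorname{diag}(i,-i)\oplus\operatorname{Hom}(L,L')$ |

For $s\in W^+$ and $e\in E$ we have
$$q(s\otimes e)=\tau(ss^*)\otimes i\big(e(Pe)^*\big)_0.\tag{2.4}$$
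So $q(s\otimes e)$ preserves the line $\mathbb Ce$. If $P\neq0$, the values of $q$ span $\Lambda^+\otimes\mathfrak g$.

Call a smooth solution of (2.3) *admissible* if

* $\phi\not\equiv0$;
* there is no $A$-parallel line subbundle $M\subset E$ with $\phi\in\Gamma(W^+\otimes M)$;
* in the case $P=0$, the connection $A$ is irreducible.

Every point of $\widehat{\mathcal M}$ gives an admissible solution. This needs checking only for the second type. If $M$ existed, the parallel map $P:M\to L$ would be nonzero, because $s\ne0$. Then $M$ would be the graph of some $\zeta:L\to L'$, with $\theta=-d_{A_0}\zeta$ and $u=\zeta s$. This makes $\nu$ tangent to the orbit, whereas $\nu$ is a nonzero normal vector.

**Linearization.** The derivative of (2.3) is
$$(\dot A,\dot\phi)\longmapsto\big(D\dot\phi+\dot A\phi,\ d_A^+\dot A-dq_\phi(\dot\phi)\big).\tag{2.5}$$

**Proposition 2.1.** *If (2.5) is onto at every admissible solution, then $\widehat{\mathcal M}$ is a smooth manifold with boundary $\widehat{\mathcal M}\cap\{r=0\}$, and its dimension is*
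$$-\tfrac32p_1-3(1+b_2^+)+\tfrac12(f^2-\sigma_X)-1.\tag{2.6}$$

*Proof.* In the interior, apply the implicit function theorem on a slice. The instanton complex has index $-2p_1-3(1+b_2^+)$, the Dirac operator has real index $\frac12(p_1+f^2-\sigma_X)$, and the central circle contributes $-1$. The sum is (2.6).

At a boundary point $(z,\nu)$, use the chart centred at $z$. By hypothesis, the derivative of (2.2) is onto when $(z',\nu)$ varies in all directions of $C_0\oplus C_1$. It vanishes along three families of symmetries:

* the gauge transformations commuting with the stabiliser;
* the addition to $\nu$ of a vector of $C_1$ tangent to the orbit;
* the rescaling of $\nu$.

Together with the tangent space to $\{r=0\}$ in the chart, these directions span $C_0\oplus C_1$. Hence $\widehat\Phi|_{r=0}$ is a submersion at $(z,\nu)$, and $\widehat\Phi^{-1}(0)$ is locally a manifold with boundary $\{r=0\}$. It remains to divide by the free circle action. ∎

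## §3. Transversality.

Besides basic elliptic theory and Sard's theorem, we use two classical results.

* **Aronszajn [A].** On a connected manifold, consider a linear second order system with smooth coefficients whose principal part is the Laplacian. A solution vanishing to infinite order at one point is zero.
* **Freed–Uhlenbeck** ([F-U], [D-K, §4.3]). A generic metric is *regular*, meaning that $d_A^+$ is onto for every irreducible anti-self-dual connection on $su(E)$.

**A general lemma.** Let $\mathcal F(\eta,y)=0$ be a system of equations, possibly overdetermined, for a section $y$ of a real vector bundle on $X$. Assume that:

* $\mathcal F$ is a polynomial in $\eta,y,\nabla y$ with smooth coefficients;
* some of its components together have the form $\mathcal Dy+(\text{a polynomial in }\eta,y)$, where $\mathcal D$ is a linear first order operator with injective symbol.

At a solution, put $\mathcal L=\partial_y\mathcal F$ and $R=\partial_\eta\mathcal F$. Then $R$ is a bundle map, and $\mathcal L$ is a first order operator with injective symbol $\sigma$, defined by $\sigma(dh)=[\mathcal L,h]$.

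**Lemma 3.1.** *For generic $\eta$, every smooth solution $y$ has the following properties.*

(a) *$Ra\in\operatorname{im}\mathcal L$ for every $a\in\Omega^1$.*

(b) *$Ra\in\operatorname{im}\sigma(\xi)$ for all covectors $a$ and $\xi\ne0$ at any point of $X$.*

*Proof.* (a) Since $L^2_3$ is an algebra, $\mathcal F$ is smooth from $L^2_4$ to $L^2_3$. The elliptic estimate for $\mathcal D$ shows that $\mathcal L$ has finite dimensional kernel and closed range at every $y\in L^2_4$. It therefore suffices to treat one $a$, taken from a countable dense set. Call an $L^2_4$ solution *bad* if $Ra\notin\operatorname{im}\mathcal L$.

First restrict $\eta$ to a line, and put $G(\epsilon,y)=\mathcal F(\eta_0+\epsilon a,y)$. A zero of $G$ is bad exactly when $d\epsilon$ vanishes on $\ker dG$. Let $B_k$ be the set of bad zeros with $\dim\ker dG=k$. Given $p\in B_k$, let $\pi$ be the orthogonal projection to $\operatorname{im}dG_p$. Near $p$, the set $N=\{\pi G=0\}$ is a smooth $k$-manifold containing all zeros of $G$.

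At each point of $B_k\cap N$, the inclusion $\ker dG\subset TN$ is an equality by dimension. Such a point is thus critical for $\epsilon:N\to\mathbb R$. Countably many of the manifolds $N$ cover each $B_k$. By Sard's theorem, the values of $\epsilon$ admitting a bad solution form a null set.

Now let $\Omega_m$ be the set of $\eta$ for which there are a solution $y$ and a vector $\lambda\in L^2_3$ with
$$\|y\|_{L^2_5}\le m,\qquad\|\lambda\|_{L^2_3}\le m,\qquad\lambda\perp\operatorname{im}\mathcal L,\qquad(\lambda,Ra)=1,$$
the products being those of $L^2_3$. This set is closed: along a subsequence the $y$ converge in $L^2_4$ and the $\lambda$ converge weakly. It meets every line parallel to $a$ in a null set, so it has no interior. Every $\eta$ admitting a smooth bad solution lies in some $\Omega_m$. This proves (a).

(b) Let $\lambda_0\in\ker\sigma(\xi)^*$ at the point $x$, and choose a real function $h$ with $dh_x=\xi$. The symbol has constant rank where $dh\ne0$. So $\lambda_0$ extends to a smooth section $\lambda$, supported in that region, with $\sigma(dh)^*\lambda=0$.

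Take $a\in\Omega^1$ and complexify. By (a) we can solve $\mathcal Lv_j=e^{ijh}Ra$ for $j=1,2,\dots$, with $v_j$ orthogonal in $L^2$ to $\ker\mathcal L$. By the elliptic estimate the $v_j$ are bounded in $L^2_1$, hence precompact in $L^2$. Since $e^{ijh}\mathcal L^*\lambda$ tends weakly to zero,
$$(Ra,\lambda)_{L^2}=(\mathcal Lv_j,e^{ijh}\lambda)_{L^2}=(v_j,e^{ijh}\mathcal L^*\lambda)_{L^2}\longrightarrow0.$$
As $a$ is arbitrary, $R^*\lambda=0$. Thus $\ker\sigma(\xi)^*\subset\ker R^*$, which is (b). ∎

**Gauge fixing.** To apply the lemma, we add to (2.3) a gauge condition with principal part $d^*A$. Countably many conditions suffice for all solutions.

For $P=0$ or $1$, use $d^*_{A_*}(A-A_*)=0$. By the slice theorem and second countability, a countable set of smooth reference connections $A_*$ is enough.

For the second type, fix a splitting and a diagonal $A_*$ for each $\beta$. By Hodge theory, a diagonal gauge transformation gives $d^*(A_0-A_*)=0$. An automorphism $1+\zeta$, with $\zeta:L\to L'$, then gives $d_{A_0}^*\theta=0$. It acts by $(\theta,u)\mapsto(\theta-d_{A_0}\zeta,\,u+\zeta s)$, and (2.3) is equivariant under it.

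Call the resulting countably many systems *basic*. We shall apply Lemma 3.1 to each basic system and to three fixed enlargements of it. From now on, $\eta$ is generic for all of these.

Each of these systems contains the equation $D_A\phi+i\eta\phi=0$. So the vector $v$ with $\sigma(\xi)v=Ra$ supplied by (b) has spinor component
$$\dot\phi=i\xi^{-1}a\,\phi.\tag{3.1}$$
For fixed $\xi$, the elements $\xi^{-1}a$ span $\operatorname{End}W^+$ over $\mathbb C$.

**Lemma 3.2.** *For generic $\eta$, the spinor of every admissible solution has rank two somewhere.*

*Proof.* Suppose that $\det(\phi,\phi)\equiv0$. Let $\nabla$ be the connection defined by $A$ and $\eta$. Consider a point where $\phi=s\otimes e\neq0$. By (2.4), $F_A^+$ preserves $\mathbb Ce$ there. The Weitzenböck formula, which holds also for non-unitary $A$, gives $\operatorname{tr}\nabla^2\phi\in W^+\otimes e$. Hence $\det(\phi,\operatorname{tr}\nabla^2\phi)=0$ on all of $X$. Applying the Laplacian to $\det(\phi,\phi)=0$, we get
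$$\sum_j\det(\nabla_j\phi,\nabla_j\phi)=0\tag{3.2}$$
in any orthonormal frame.

Add (3.2) to the basic system. The corresponding component of Lemma 3.1(b) reads
$$\det(\nabla_\xi\phi,\dot\phi)=i\det(\nabla_a\phi,\phi).$$
The right side vanishes because $\det(\phi,\phi)\equiv0$. By (3.1), the vectors $\dot\phi$ span $W^+\otimes e$, so $\nabla_\xi\phi\in W^+\otimes e$. In other words, the line bundle $\mathbb Ce$ is parallel on $\{\phi\neq0\}$.

It remains to extend this line across the zeros of $\phi$. Consider the local sections of $E$ which occur as components of $\phi,\nabla\phi,\nabla^2\phi,\dots$. Any two of them are proportional on $\{\phi\ne0\}$. That set is dense by Aronszajn's theorem, so they are proportional everywhere. By the same theorem, at each point one of them is nonzero. They therefore span a smooth line subbundle $M$, which is parallel by continuity, and $\phi\in\Gamma(W^+\otimes M)$. This contradicts admissibility. ∎

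**Theorem 3.1.** *Let $g$ be regular and let $t\in\mathcal T$. For generic $\eta$, the operator (2.5) is onto at every admissible solution.*

*Proof.* The operator has surjective symbol. Its cokernel therefore consists of the smooth solutions $(\psi,b)\in\Gamma(W^-\otimes E)\oplus\Omega^+(\mathfrak g)$ of the adjoint equations
$$D_A^*\psi+i\eta\psi=H_b\phi,\qquad(d_A^+)^*b+m(\phi,\psi)=0.\tag{3.3}$$
Here $m$ is a real bilinear bundle map, and $H_b$ is the Hermitian endomorphism of $W^+\otimes E$ defined by
$$\langle H_b\chi,\chi\rangle=2\langle b,q(\chi)\rangle.$$

The basic system together with (3.3) has injective symbol in the unknowns $(A,\phi,\psi,b)$. For any enlargement of it, the vector supplied by Lemma 3.1(b) has components
$$\dot\phi=i\xi^{-1}a\,\phi,\qquad\dot\psi=i\xi^{-1}a\,\psi,\qquad\dot b=0.\tag{3.4}$$
The last equality holds because $\eta$ does not occur in the second equation of (3.3).

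Let $U$ be the open set where $\phi$ has rank two. It is nonempty by Lemma 3.2.

*Step 1: $\psi=0$ on $U$.* By Lemma 3.1(a) for the basic system, $(ia\phi,0)$ lies in the image of (2.5) for every real 1-form $a$. So the tensor
$$J(a)=\operatorname{Re}\langle ia\phi,\psi\rangle$$
vanishes identically. Add the equation $\nabla J=0$ to the basic system and (3.3). Lemma 3.1(b) then says that the derivative of $J$ in the direction (3.4) is zero.

Take an orthonormal coframe $e_1,\dots,e_4$, and put $\xi=e_2$, $a=e_3$. Then $\dot\phi=-ie_2e_3\phi$ and $\dot\psi=-ie_2e_3\psi$. The derivative of $J(e_1)$ is
$$\operatorname{Re}\langle e_1e_2e_3\phi,\psi\rangle-\operatorname{Re}\langle e_1\phi,e_2e_3\psi\rangle
=2\operatorname{Re}\langle e_1e_2e_3\phi,\psi\rangle
=\pm2\operatorname{Re}\langle e_4\phi,\psi\rangle.$$
The unit covector $e_4$ is arbitrary. Together with $J=0$, this gives $\langle a\phi,\psi\rangle=0$ for every complex covector $a$. By (1.1), $\psi=0$ on $U$.

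*Step 2: $H_b=0$ on $U$.* By Step 1 and (3.3), $H_b\phi=0$ on $U$. So the tensor
$$K=\det(\phi,\phi)\otimes H_b\phi$$
vanishes on all of $X$. This time add the equation $\nabla K=0$, using any fixed connection. Lemma 3.1(b) says that the derivative of $K$ in the direction (3.4) is zero. On $U$ this means $H_b\dot\phi=0$. By (1.1), the vectors $\dot\phi$ span $W^+\otimes E$, so $H_b=0$ on $U$.

*Step 3: unique continuation.* If $P\ne0$, the values of $q$ span $\Lambda^+\otimes\mathfrak g$, so $b=0$ on $U$. Apply $D$ and $2d_A^+$ to the two equations (3.3). The result is a linear system for $(\psi,b)$ whose principal part is the Laplacian. Aronszajn's theorem gives $(\psi,b)=0$.

If $P=0$, then $D^*\psi=0$, so $\psi=0$ by the same theorem. Then $(d_A^+)^*b=0$, and $b=0$ because $g$ is regular. ∎

We can now state the main theorem.

**Theorem 3.2.** *Let $g$ be regular and let $t\in\mathcal T$. For generic $\eta$, the space $\widehat{\mathcal M}$ is a smooth manifold of dimension (2.6), with boundary*
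$$\mathcal{MP}\ \sqcup\bigsqcup_{(f-\beta)^2=p_1}\text{Link of }\mathcal M_{SW}(\beta).$$
*In particular, this holds for generic $(t,g,\eta)\in\mathcal T\times\mathcal Metr\times\Omega^1$.*

*Proof.* The first assertion follows from Theorem 3.1, Proposition 2.1 and the description of the boundary in §2.

For the second, identify the bundles belonging to different metrics in the usual way. The parameters for which (2.5) fails to be onto at some admissible solution form the projection of a Borel set of tuples $(t,g,\eta,A,\phi,\psi,b)$. Such a projection has the Baire property [Ke, 21.6]. Its slice over a generic $(t,g)$ is meagre, so it is meagre by the Kuratowski–Ulam theorem [Ke, 8.41]. ∎

**Remark.** Regularity of $g$ was used only for $\mathcal{MP}$. The spaces $\mathcal M_{SW}(\beta)$ are also cut out transversally for generic $\eta$: repeat Steps 1–3 for spinors in $W^\pm\otimes L$, with $|s|^2$ in place of $\det(\phi,\phi)$.

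## §4. Compactification.

This section follows the usual scheme of [D-K, §4.4], as do [P-T], [F-L1] and [T]. Let $E_l$ have the same determinant as $E$ and $c_2(E_l)=c_2(E)-l$. Let $\mathcal M_l$ be the space of all solutions of (2.1) on $E_l$ modulo gauge, without blow-up. An *ideal monopole* is a point of some $\mathcal M_l\times S^lX$.

We use two theorems of Uhlenbeck about arbitrary connections.

* An $L^2_1$ connection on the 4-ball with small $\|F\|_{L^2}$ has a gauge $d+a$ with $d^*a=0$ and $\|a\|_{L^2_1}\le C\|F\|_{L^2}$ [U1].
* A smooth connection on the punctured ball with $F\in L^2$ is gauge equivalent, near the puncture, to an $L^2_1$ connection on the ball [U2].

**Theorem 4.1.** *The space $\mathcal M_l$ is empty for large $l$. Every sequence in $\mathcal M_0$ has a subsequence converging to an ideal monopole $(A,\phi;x_1,\dots,x_l)$. This means that it converges smoothly, modulo gauge, away from the $x_j$, and that its curvature densities tend to $|F_A|^2+8\pi^2\sum\delta_{x_j}$.*

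*Proof.* Split $(\phi\phi^*)_0=h_1+h_2$ into its scalar and trace-free parts on $W^+$. If $\lambda_1,\lambda_2$ are the singular values of $\phi$, then
$$|h_1|^2=\tfrac14(\lambda_1^2-\lambda_2^2)^2\le\tfrac14|\phi|^4\le\tfrac34|\phi|^4-2|h_1|^2=|h_2|^2.$$
Hence
$$\langle F_A^+\phi,\phi\rangle=\langle(1-t)(h_1+h_2),h_2\rangle\ge\tfrac18|\phi|^4.$$
The Weitzenböck formula at a maximum of $|\phi|$ now bounds $|\phi|$ and $|F_A^+|$, independently of the bundle. The Chern–Weil formula then bounds $\|F_A\|_{L^2}$ and $l$.

Next, let $(d+a,\phi)$ be a weak solution on a small ball, in Uhlenbeck's gauge and with $\phi$ bounded. For a cut-off function $\kappa$ we have
$$(d^*+d^+)(\kappa a)+(a\wedge\kappa a)^+\in L^4.$$
As an operator on $\kappa a$, the left side is a small perturbation of the flat $d^*+d^+$, from homogeneous $L^p_1$ to $L^p$, for both $p=2$ and $p=3$. A Neumann series gives $\kappa a\in L^3_1\subset L^{12}$. Ordinary bootstrapping in the two equations then bounds all derivatives of $(a,\phi)$ on a smaller ball.

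Pass to a subsequence whose curvature densities converge as measures. The preceding estimate applies away from finitely many points. Patching gauges [D-K, §4.4.2] gives a smooth limit there, with bounded spinor and finite energy. Its connection extends over each puncture in $L^2_1$, and the equations hold weakly across the puncture. The same estimate makes the extension smooth.

Finally, $F^+$ is bounded, so the energy lost at a puncture equals the loss in $\int\operatorname{tr}F\wedge F$. Comparison of Chern–Simons invariants on small spheres shows that this lies in $8\pi^2\mathbb Z$. The Chern–Weil formula identifies the limit bundle with $E_l$. ∎

## §5. Localisation of the Donaldson polynomial.

The counting argument below was proposed in [P-T, §5] and carried out in [F-L2]. Lemma 3.2 provides convenient representatives for the class of the circle action.

Assume that $b_2^+>0$ and $w_2(su(E))\neq0$, and that
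$$2d=-2p_1-3(1+b_2^+),\qquad n+1=\tfrac14(p_1+f^2-\sigma_X)$$
for integers $d,n\ge0$. Take $t=0$, as Theorem 3.2 permits, and take $g$ and $\eta$ generic for all the $E_l$. There are then no reducible instantons at any level, and $\dim\widehat{\mathcal M}=2d+2n+1$. The orientation of the instanton determinant line [D-K, §7.1.6] and the complex orientation of the Dirac index orient $\widehat{\mathcal M}$.

**Representatives.** Call a solution *free* if its stabiliser is trivial. Its connection is then irreducible. Indeed, for a parallel splitting with $\phi=s+u$, the equation $\tau(us^*)=0$ forces $s$ or $u$ to vanish at each point. One of them then vanishes identically.

An irreducible connection occurring in a solution stays irreducible on every nonempty open set ([F-L1, §5] for $\phi\not\equiv0$, and [D-K, Lemma 4.3.21] for instantons). So the usual representatives $V_j$ of $\mu(\Sigma_j)$ are available ([D-K, §9.2], [K-M1, §2]). Each $V_j$ has codimension two, carries a rational weight, and depends only on the connection near the surface $\Sigma_j$. We take $\Sigma_1,\dots,\Sigma_d$ so that no three of these neighbourhoods meet. We take all intersections of the $V_j$ transverse to $\mathcal{MP}$ and to the instanton and free strata at each level. The Donaldson polynomial is
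$$\gamma(\Sigma_1,\dots,\Sigma_d)=\#(\mathcal M_{asd}\cap V_1\cap\dots\cap V_d).$$

For a section $\rho$ of $(\det W^+\otimes\det E)^*$, consider
$$\int_X\rho\,\det(\phi,\phi).\tag{5.1}$$
A gauge transformation multiplies (5.1) by its determinant. So (5.1) is a section of the determinant of the universal bundle at a point of $X$. Write $2\mathbf u$ for the first Chern class of this line bundle.

By Lemma 3.2, the sections (5.1) have no common zero on the free strata or on $\mathcal{MP}$. Generic $\rho_1,\dots,\rho_n$ therefore give zero sets $Z_1,\dots,Z_n$ which are transverse there to each other and to the intersections of the $V_j$. Since spinors are uniformly bounded, the conditions $Z_k$ pass to ideal limits.

**The one-manifold.** Let $I$ be the intersection of all the $V_j$ and $Z_k$ in the union of the free stratum and $\mathcal{MP}$. It is an oriented 1-manifold with boundary in $\mathcal{MP}$.

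An ideal limit of $I$ at level $l\ge1$ lies in all the $Z_k$ and in at least $d-2l$ of the $V_j$. It cannot be free, since the corresponding intersection has dimension at most
$$(2d+2n+1-6l)-2n-2(d-2l)=1-2l<0.$$
It cannot be an instanton, since $(2d-8l)-2(d-2l)<0$. If a sequence in $I$ tends to an instanton at level zero, its normalised spinors subconverge, giving a limit in $\mathcal{MP}$.

So the ends of $I$ accumulate only on the sets
$$\mathcal M_{SW}(\beta)\times S^lX,\qquad 4l=(f-\beta)^2-p_1\ge0.$$
These sets are compact and disjoint, and only finitely many are nonempty [W]. Choose disjoint small neighbourhoods of them, bounded in the free stratum by hypersurfaces $\operatorname{Lk}_\beta$ transverse to $I$. Regular levels of smoothed distance functions will do. Removing these neighbourhoods makes $I$ compact.

**The count.** Let $A\in\mathcal M_{asd}\cap\bigcap V_j$. Its Dirac operator has positive index, so there is a point of $\mathcal{MP}$ over $A$. The projection $\mathcal{MP}\to\mathcal M_{asd}$ is a submersion at that point, since $\bigcap V_j$ is transverse to both spaces. Together with the surjectivity of (2.5), this shows that $D$ is onto.

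The fibre over $A$ is therefore $\mathbb{CP}^n$, and the $Z_k$ cut it in $n$ transverse quadrics. Thus $\#(I\cap\mathcal{MP})=\pm2^n\gamma(\Sigma_1,\dots,\Sigma_d)$. The signed number of boundary points of a compact oriented 1-manifold is zero, so
$$\gamma(\Sigma_1,\dots,\Sigma_d)=\pm\sum_{(f-\beta)^2\ge p_1}\ \int_{\operatorname{Lk}_\beta}\mu(\Sigma_1)\cdots\mu(\Sigma_d)\,\mathbf u^n.\tag{5.2}$$
Here each link has the boundary orientation, and its integral means the intersection number $2^{-n}\#(I\cap\operatorname{Lk}_\beta)$. This is the localisation formula of [P-T]. As in that paper, we do not evaluate the individual terms.
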